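\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{ques}[theo]{Question}
\newtheorem{claim}[theo]{Claim}
\newcommand{\bk}{\operatorname{bk}}
\newcommand{\nn}{\overline{\Gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Solving Erd\H{o}s's Book Problem for Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The book number of a graph is the largest number of triangles on one edge. Erd\H{o}s's book problem asks how small it can be in a graph of given edge density. We solve this problem for all densities sufficiently close to $1$. The minimum is a piecewise algebraic function of the density, attained asymptotically by a Tur\'an graph joined at random to one further, smaller independent set. This disproves a conjecture of Falgas-Ravry, Markstr\"om and Zhao, which predicted that products of complete graphs are optimal. We write the $\ell_2$-norm of the degree vector as a sum of edge weights, extract a stability theorem from this identity, and then remove the error terms.
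\end{abstract}

\section{Introduction}

A \emph{book} is a set of triangles with a common edge, and the \emph{book number} $\bk(G)$ is the size of a largest book in $G$. Erd\H{o}s~\cite{Erdos} began the study of how large a book is forced by a given number of edges. Edwards~\cite{Edwards} and, independently, Khad\v{z}iivanov and Nikiforov~\cite{KN} proved that an $N$-vertex graph with more than $N^2/4$ edges has a book of size at least $N/6$; see~\cite{CFS} for later work at this density. For an $N$-vertex graph $G$ let $\rho(G)=2e(G)/N^2$, and put
\[
\beta(\rho)=\inf\{\bk(G)/v(G):\ \rho(G)\ge\rho\}.
\]
Blowing up $G$ changes neither ratio, so $\beta$ describes the problem for large graphs.

\begin{ques}\label{question}
What is $\beta(\rho)$ for $1/2<\rho<1$?
\end{ques}

Bollob\'as and Nikiforov~\cite{BN} answered this for infinitely many densities between $1/2$ and $2/3$. To our knowledge, the only larger densities settled so far are those of the Tur\'an graphs.

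The best known constructions are due to Erd\H{o}s, Faudree and Gy\H{o}ri~\cite{EFG}. A rational $\rho\in(1/2,1)$ has a unique representation $\rho=\prod_{i=1}^k(1-1/r_i)$ with integers $r_1\ge3$ and $r_{i+1}>(r_i-1)^2$. The tensor product $K_{r_1}\times\dots\times K_{r_k}$ has density $\rho$ and relative book number $\hat b(\rho)=\prod_{i=1}^k(1-2/r_i)$. They conjectured that it is optimal among graphs of \emph{minimum degree} at least $\rho N$. The following strengthening was proposed in~\cite{FMZ}.

\begin{conj}[Falgas-Ravry, Markstr\"om, Zhao]\label{conjFMZ}
For every rational $\rho\in(1/2,1)$ we have $\beta(\rho)=\hat b(\rho)$.
\end{conj}

We disprove this conjecture and answer Question~\ref{question} for all large densities. For an integer $p\ge3$ and $z\in[\frac{p-2}{p-1},1]$, define
\[
\omega=\frac{(p-1)z-(p-2)}{z^2},\qquad
\rho_p(z)=\frac{p(p-1)+2p\omega z}{(p+\omega)^2},\qquad
b_p(z)=\frac{(p-1)z}{p+\omega}.
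\]

\begin{theo}\label{main}
There is $p_0$ such that for all $p\ge p_0$ and all $z\in[\frac{p-2}{p-1},1]$ with $\rho_p(z)>1-1/p$,
\[
\beta(\rho_p(z))=b_p(z).
\]
\end{theo}

The function $\rho_p$ is continuous and takes the values $1-1/p$ and $1-1/(p+1)$ at the ends of its domain. Hence Theorem~\ref{main} determines $\beta(\rho)$ for every $\rho\in(1-1/p_0,1)$. Our proof does not give an explicit $p_0$.

Denote by $G_p(z)$ the following random graph. Take a large complete $p$-partite graph with equal classes. Add an independent set $\omega$ times as large as one class, and join each new vertex to each old vertex independently with probability $z$. The choice of $\omega$ puts all edges in asymptotically the same number of triangles. This is a thinned version of the graphs that minimise the total number of triangles~\cite{Razborov}. It already refutes Conjecture~\ref{conjFMZ} for $p=5$ and $z=6/7$, since
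\[
\rho_5(6/7)=\frac{3600}{4489}>\frac56\cdot\frac{25}{26},\qquad
b_5(6/7)=\frac{288}{469}<\frac46\cdot\frac{24}{26}.
\]

The shape of $\beta$ between two Tur\'an densities is given by
\[
L(\theta)=\sqrt\theta\,(1-\sqrt\theta)(3+\sqrt\theta)=3\theta^{1/2}-2\theta-\theta^{3/2}.
\]

\begin{corl}\label{shape}
Write $1/(1-\rho)=p+\theta$, where $p$ is an integer and $0<\theta\le1$. As $\rho\to1$,
\[
\beta(\rho)=2\rho-1+\frac{L(\theta)+o(1)}{p^3}.
\]
\end{corl}

We also obtain an analogue of the $N/6$ theorem at the higher Tur\'an densities.

\begin{corl}\label{jump}
Every $N$-vertex graph with more than $(1-1/p)N^2/2$ edges has a book of size at least $\big(1-2/p+(6-o(1))/p^4\big)N$, where $o(1)\to0$ as $p\to\infty$. The constant $6$ is best possible.
\end{corl}

Balogh, Clemen and Lidick\'y~\cite{BCL} studied extremal problems through norms of the codegree vector other than the $\ell_1$-norm. The book number is the $\ell_\infty$-norm of the codegree vector of the $3$-graph of triangles. Like~\cite{BCL}, we write a squared $\ell_2$-norm as a sum of edge weights, and pass from stability to an exact result. For graphs the underlying double count goes back to Goodman~\cite{Goodman}, and it also appears in~\cite{KN,BN}. No computer calculations are needed.

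Section~\ref{warmup} illustrates the method at the Tur\'an densities, and Section~\ref{prelim} collects notation and tools. We prove stability in Section~\ref{secstab} and Theorem~\ref{main} in Section~\ref{secexact}. Section~\ref{secdisc} contains the proofs of the corollaries and some open problems.

\section{The Tur\'an densities}\label{warmup}

For a graph $G$, the codegree squared sum of~\cite{BCL} is $\mathrm{co}_2(G)=\sum_v d(v)^2$. It is the sum of the edge weights $d(u)+d(v)$ over all edges $uv$.

\begin{prop}\label{easy}
We have $\beta(\rho)\ge2\rho-1$, with equality for $\rho=1-1/p$ and $p\ge3$.
\end{prop}
\begin{proof}
No edge weight exceeds $N+\bk(G)$. Thus $4e(G)^2/N\le\mathrm{co}_2(G)\le(N+\bk(G))e(G)$, which gives $\bk(G)\ge(2\rho(G)-1)N$. Equality holds for $K_p$.
\end{proof}

In the rest of the paper we determine how much this argument loses.

\section{Preliminaries}\label{prelim}

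\subsection{Terminology and notation}

Let $G$ be a graph on a set $V$ of $N$ vertices with $\bk(G)\le bN$, where $1/2\le b<1$. Put $n=2/(1-b)$ and give each vertex weight $n/N$. We write $|X|$ for the weight of a set $X$, and $\int$ for weighted sums over vertices. Tuples are ordered, may repeat vertices, and carry the product weight.
\begin{enumerate}
\item $\Gamma(v)$ is the neighbourhood of $v$, and $\nn(v)=V\setminus\Gamma(v)$, so that $v\in\nn(v)$.
\item $f(v)=|\nn(v)|-1$, $F_X=\int_Xf$ and $\Phi=F_V$. Thus $(1-\rho(G))n^2=n+\Phi$.
\item $c(u,v)=|\nn(u)\cap\nn(v)|$ and $\lambda(u,v)=f(u)+f(v)-c(u,v)$.
\item $\bar e(X)$ is the weight of the non-adjacent pairs in $X$.
\item $T$ is the weight of the triples $(u,v,x)$ with $uv\in E(G)$ and $x\in\nn(u)\cap\nn(v)$.
\end{enumerate}
The common neighbourhood of $u$ and $v$ has weight $n-2-\lambda(u,v)$, and $bn=n-2$. Hence $\lambda\ge0$ on every edge, and $\lambda>0$ on every edge if $\bk(G)<bN$. Summing over the edges, as in Proposition~\ref{easy}, gives
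\begin{equation}\label{basic}
T\le 2\int f\,(n-1-f)\le2(n-1)\Phi .
\end{equation}
Suppose that $f$ has minimum $f(u)=-t<0$. Then $f\ge t$ on $\Gamma(u)$ and $|\nn(u)|<1$, so $\Phi\ge(n-2)t$. Writing $f_-=\max(-f,0)$, we therefore always have
\begin{equation}\label{negative}
f_-\le\frac{\Phi}{n-2},\qquad \int f_-\le\frac{\Phi}{n-2},\qquad \int|f|\le2\Phi .
\end{equation}
Finally, double counting shows that for every vertex $v$,
\begin{equation}\label{cut}
\int_{u\in\Gamma(v)}c(u,v)=\int_{x\in\nn(v)}|\nn(x)\setminus\nn(v)|.
\end{equation}
Asymptotic notation refers to sequences with $n,p\to\infty$, and is uniform over vertices and indices. We pass to subsequences without comment.

\subsection{Tool 1: The construction}\label{construction}

Measured in units of one class, an edge of $G_p(z)$ between two old classes has about $p-2+\omega z^2=(p-1)z$ common neighbours. Every other edge has about $(p-1)z$. Suppose $z<1$ and $\omega>0$. Replace the edge probability by a slightly larger one, apply Chernoff's bound, and let the excess tend to $0$. This proves $\beta(\rho_p(z))\le b_p(z)$.

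We need the limiting parameters of $G_p(z)$ in the scaling above, with $b=b_p(z)$. Put $\sigma_*=1-z\le1/(p-1)$. An old class has weight $a_*=2/(2+\omega(1-z^2))$, and the new set has weight $w_*=\omega a_*\le1$. Let $\varphi$ and $\psi$ be the values of $f$ on old and new vertices, and put
\[
s_*=a_*\sigma_*,\qquad q_*=w_*\sigma_*,\qquad \eta=1-w_*,\qquad Y=p+1-n,\qquad \Phi_*=pa_*\varphi+w_*\psi .
\]
Then $(1-\rho_p(z))n^2=n+\Phi_*$. Since $\lambda=0$ on both kinds of edges,
\begin{equation}\label{model}
\begin{gathered}
n=pa_*+w_*,\qquad 1+\varphi=a_*+q_*,\qquad 1+\psi=w_*+ps_*,\\
2\varphi=w_*\sigma_*^2,\qquad \psi=s_*+1-a_*=Y/(p-1).
\end{gathered}
\end{equation}
These equations give $1-a_*=w_*\sigma_*(1-\sigma_*/2)$ and $\eta=(p-1)s_*-(1-a_*)$. Hence, uniformly in $z$,
\begin{equation}\label{modelas}
p\sigma_*=(1+o(1))\eta,\qquad Y=(1+o(1))\eta(1+w_*),\qquad (p-1)\Phi_*=w_*Y+\big(\tfrac12+o(1)\big)w_*\eta^2 .
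\end{equation}
In particular, $n=p+w_*^2+o(1)$ and $2p\Phi_*=(1+o(1))L(w_*^2)$.

\subsection{Tool 2: A subadditive function}

On $[0,1]$ the function $L$ is strictly concave and at most $1$, with $L(0)=L(1)=0$ and $L'(1)=-2$. Extend it to $\mathbb R$ with period $1$. Then $L(-t)<2t$ for $t>0$. Moreover,
\begin{equation}\label{subadd}
L(s+t)\le L(s)+L(t),\quad\text{with strict inequality unless $s$ or $t$ is an integer.}
\end{equation}
For $s,t\in(0,1)$ with $s+t\le1$, this follows from concavity and $L(0)=0$. For $s+t>1$, apply the same argument to $t\mapsto L(1-t)$.

\begin{lemma}\label{oneterm}
Let $\theta$ tend to a limit in $(0,1)$. Suppose that $\sum_it_i\equiv\theta+o(1)\pmod 1$ and $\sum_iL(t_i)\le L(\theta)+o(1)$. Then some term satisfies $t_j\equiv\theta+o(1)\pmod 1$, and $\sum_{i\ne j}L(t_i)=o(1)$.
\end{lemma}
\begin{proof}
By \eqref{subadd} and compactness, whenever the terms are split into two groups, one of the two sums is within $o(1)$ of an integer. If every term were within $o(1)$ of an integer, some partial sum would be $\theta/2+o(1)$ or $(1+\theta)/2+o(1)$ modulo $1$, which is impossible. So some $t_j$ stays away from the integers. The other terms then sum to $o(1)$ modulo $1$, and both assertions follow.
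\end{proof}

\section{Stability}\label{secstab}

In this section $G$ runs through a sequence of graphs with $\Phi\le1/n$, so $T\le2$ and $\int|f|\le2/n$. Put $\eps=n^{-1/2}$ and $\gamma=n^{-1/10}$. We set aside the vertices of low degree:
\[
B=\{v:f(v)>\eps\},\qquad J=\int_B(1+f)\le 2F_B/\eps=O(\eps).
\]
Adjacent vertices $u,v\notin B$ satisfy $c(u,v)\le2\eps$.

\begin{lemma}\label{core}
Let $X\subseteq V\setminus B$ satisfy $|X|\le1+\eps$ and $\bar e(X)\ge1-t$, where $t\ge0$. Then the set $C=\{x\in X:|\nn(x)\cap X|\ge3/4\}$ is independent, and $|C|\ge1-O(t+\eps)$.
\end{lemma}
\begin{proof}
Any $x,x'\in C$ have $c(x,x')\ge1/2-\eps>2\eps$, so they are non-adjacent. The bound on $|C|$ follows from $\bar e(X)\le(1+\eps)|C|+\frac34(1+\eps-|C|)$.
\end{proof}

A \emph{frame} is a family $V_1,\dots,V_k$ of distinct maximal independent sets of $G-B$, called \emph{classes}, with two properties. Each weight $a_i=|V_i|$ is $1-o(1)$. With $U=\bigcup_iV_i$, the \emph{remainder} $W=V\setminus(U\cup B)$ has weight $w\le2/\gamma$.

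\begin{lemma}
A frame exists.
\end{lemma}
\begin{proof}
Let $f(u)\le\gamma/n$. Then $\int_{v\in\Gamma(u)}c(u,v)\le\gamma+2/n$. By \eqref{negative} and \eqref{cut}, the set $X=\nn(u)\setminus B$ has $\bar e(X)\ge1-O(\gamma)$. By Lemma~\ref{core}, $u$ lies in a maximal independent set of $G-B$ of weight $1-O(\gamma)$. Take these sets as the classes. The vertices with $f>\gamma/n$ have total weight at most $2/\gamma$.
\end{proof}

Fix a frame, and put $\delta_i=1-a_i$ and $s_i(v)=|\nn(v)\cap V_i|$. By maximality, a vertex $v\notin B\cup V_i$ has a neighbour in $V_i$, so
\begin{equation}\label{sparse}
s_i(v)\le2\eps\qquad\text{for }v\notin B\cup V_i .
\end{equation}
Two intersecting classes would have a union of weight at most $1+\eps$, contradicting \eqref{sparse}. So the classes are disjoint. For $u\in V_i$, $x\in W$ and any vertex $v$, define
\begin{gather*}
m(u)=\sum_{j\ne i}s_j(u),\qquad q(u)=|\nn(u)\cap W|,\qquad r(v)=|\nn(v)\cap B|,\\
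s(x)=\sum_js_j(x),\qquad h(x)=|\nn(x)\cap W|.
\end{gather*}
Then $\int r=J$, and
\begin{align}
\delta_i+f(u)&=m(u)+q(u)+r(u),\label{degU}\\
1+f(x)&=h(x)+s(x)+r(x).\label{degW}
\end{align}
In particular, $m,q,r=o(1)$ on $U$. Put
\[
M=\int_Um,\qquad S=\int_Uq=\int_Ws,\qquad K=w^2-\bar e(W).
\]
Thus $M$ measures the missing edges between classes, and $K$ the edges inside $W$.

\begin{lemma}\label{framelemma}
Every frame satisfies $T\ge(2-o(1))(M+S)$, and
\[
T\ge2M+\int_W(3-2h-h^2)-o(1),\qquad n=k+\bar e(W)-M+o(1).
\]
\end{lemma}
\begin{proof}
We count three disjoint families of the triples $(u,v,x)$ that define $T$.

Those with $x\in V_i$, one of $u,v$ in $V_i$ and the other outside $V_i\cup B$ have total weight
\[
2\sum_i\int_{v\notin V_i\cup B}s_i(v)(a_i-s_i(v))=(2-o(1))(M+S).
\]
This proves the first inequality, and shows that $M+S=O(1)$.

Those with $x\in W$, one of $u,v$ in $U$ and the other in $W$ have weight at least $2\int_Whs-2\int_Uq^2$. Those with $x\in W$ and $u,v\in U$ have weight at least $\int_W(s^2-\sum_is_i^2)-\int_Umq$. All subtracted terms are $o(M+S)$. Hence $T\ge2M+\int_W(2s+2hs+s^2)-o(1)$. By \eqref{degW} we may replace $s$ by $1-h$ at a cost of $o(1)$, which gives the second inequality.

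Averaging \eqref{degU} over each class and summing gives $k-|U|=M+S+o(1)$. Integrating \eqref{degW} gives $S=w-\bar e(W)+o(1)$. Since $n=|U|+w+|B|$, the last assertion follows.
\end{proof}

\begin{theo}\label{stability}
Suppose that $n=p+\theta+o(1)$, where $\theta\in[0,1]$ tends to $\theta_0$, and that $2p\Phi\le L(\theta)+o(1)$. Then there is a frame with $M=o(1)$ such that
\begin{itemize}
\item if $\theta_0<1$, then $k=p$, $w=\sqrt\theta+o(1)$ and $K=o(1)$;
\item if $\theta_0=1$, then $k=p+1$ and $w=o(1)$.
\end{itemize}
\end{theo}
\begin{proof}
Start with any frame. As long as possible, choose a vertex in the unused part of $W$ whose non-neighbours in that part have weight at least $\gamma^2$, and split off this non-neighbourhood. We obtain sets $W_1,\dots,W_l$ with $l\le2\gamma^{-3}$ and $w_j:=|W_j|\le1+\eps$, and a leftover set $R$.

Every vertex that remains after $W_j$ is removed is adjacent to the vertex defining $W_j$. It therefore has non-neighbours of weight at most $2\eps$ in $W_j$. So the non-adjacent pairs in $W$ that lie in no single $W_j$ have weight $O(\eps lw+\gamma^2w)=o(1)$.

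Put $e_j=\min(\bar e(W_j),1)\le w_j^2$. As $l\eps=o(1)$, we have $\bar e(W)=\sum_je_j+o(1)$ and $\int_Wh^2\le\sum_jw_je_j+o(1)$. Also $(3-e_j)w_j-2e_j\ge L(e_j)+w_j-\sqrt{e_j}$. By \eqref{basic} and Lemma~\ref{framelemma},
\begin{equation}\label{budget}
L(\theta)+o(1)\ge2M+3|R|+\sum_j\big(L(e_j)+w_j-\sqrt{e_j}\big),\qquad \sum_je_j-M\equiv\theta+o(1)\pmod1 .
\end{equation}

If $0<\theta_0<1$, apply Lemma~\ref{oneterm} to $e_1,\dots,e_l,-M$. The distinguished term is not $-M$, because $2(1-\theta_0)>L(\theta_0)$. So some index, which we call \emph{special}, has $e_j=\theta+o(1)$. If $\theta_0\in\{0,1\}$, then $L(\theta)=o(1)$ and no index is special. In either case, \eqref{budget} shows that $|R|$, $\sum_j(w_j-\sqrt{e_j})$ and the sum of $L(e_j)$ over the non-special $j$ are all $o(1)$.

On $[0,1]$ we have $L(t)=\Omega(\min(\sqrt t,1-t))$. Hence the non-special sets with $e_j\le1/2$ have total weight $o(1)$, and those with $e_j>1/2$ satisfy $\sum(1-e_j)=o(1)$. Apply Lemma~\ref{core} to each of the latter, extend the resulting set to a maximal independent set of $G-B$, and add it to the frame.

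The new remainder differs in weight $o(1)$ from the special set, or from the empty set if there is none. So the new frame has $w=\sqrt\theta+o(1)$ and $K=o(1)$ if $\theta_0<1$, and $w=o(1)$ if $\theta_0=1$. Since $h\le w$, Lemma~\ref{framelemma} now gives $T\ge2M+L(\theta)-o(1)$. Thus $M=o(1)$, and the formula for $n$ in that lemma gives the stated value of $k$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secexact}

The case $z=1$ is Proposition~\ref{easy}, and the upper bound was proved in Section~\ref{construction}. Suppose that the lower bound fails for arbitrarily large $p$. Then there is a sequence of triples $(p,z,G)$ with $z<1$,
\[
\rho(G)\ge\rho_p(z)>1-1/p\qquad\text{and}\qquad\bk(G)<b_p(z)N .
\]
Take $b=b_p(z)$. Then $\Phi\le\Phi_*$, and $\lambda>0$ on every edge. By \eqref{basic}, \eqref{negative} and \eqref{modelas},
\[
T=O(\eta),\qquad \int|f|=O(\eta/p),\qquad \int f_-=O(\eta/p^2),\qquad J=o(\eta).
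\]
Apply Theorem~\ref{stability} with $\theta=w_*^2$. There are two cases.
\begin{description}
\item[Case I:] $\eta$ is bounded away from $0$. We use the frame $V_1,\dots,V_p$ given by the theorem.
\item[Case II:] $\eta\to0$. The theorem gives classes $V_0,\dots,V_p$ and a remainder $X$ with $|X|=o(1)$. Let $V_0$ be the lightest class, and put $t=1-|V_0|$. Then $t>0$, as $n<p+1$. We use the frame $V_1,\dots,V_p$, whose remainder is $W=V_0\cup X$.
\end{description}
In both cases $\xi:=w-w_*=o(1)$. For a function $g$ on $U$, let $\bar g_i$ be its average over $V_i$, and put $\av g=\sum_{i=1}^p\bar g_i$. For $x\in W$, put
\[
\kappa(x)=w-h(x),\qquad \sigma_j(x)=s_j(x)/a_j,\qquad \sigma(x)=\sum_{j=1}^p\sigma_j(x).
\]
Then $\int_W\kappa=K$ and $\int_W\sigma=\av q$. Let
\[
\Lambda_U=\int_{u\in U}\int_{v\in U\cap\Gamma(u)}\lambda(u,v),\qquad
\Lambda_W=\int_{x\in W}\int_{v\in U\cap\Gamma(x)}\lambda(x,v),\qquad \Lambda=\Lambda_U+\Lambda_W .
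\]
We measure the distance from the construction by
\[
\Delta=\Lambda+K+pF_B+\eta(M+|\xi|),\qquad \Delta'=\Lambda+K+pF_B+M+|\xi| .
\]
Note that $\Delta>0$, $\eta\Delta'\le\Delta\le\Delta'$ and $J=o(pF_B)$. Our aim is to prove $p(\Phi-\Phi_*)=\Omega(\Delta)$, which is a contradiction.

By \eqref{sparse}, a vertex $v\notin B\cup V_j$ has a neighbour $u\in V_j$ with $f(u)\le2\int|f|$. Since $s_j(v)\le c(u,v)$,
\begin{equation}\label{sharp}
s_j(v)\le f(v)+O(\eta/p)\qquad\text{for }v\notin B\cup V_j .
\end{equation}
In Case II this also holds for $j=0$. Let $A=\{v\notin B:f(v)>n^{-1/4}\eta\}$. By \eqref{sharp}, $\sigma_j=o(\eta)$ on $W\setminus A$.

\begin{claim}\label{errors}
We have $\int_Umq=o(\Delta)$ and $\int_{W\cap A}\sum_j\sigma_j^2=o(\Delta)$. In Case II, moreover, $M$, $S$, $|X|$, $t$ and all $|\delta_i|$ are $O(\eta)$, and
\[
K=(2+o(1))|X|,\qquad \int_W\kappa(1-s)\ge K/3 .
\]
\end{claim}
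\begin{proof}
In Case I the set $A$ is empty and $q=o(1)$, so the claim holds.

In Case II, apply the first inequality of Lemma~\ref{framelemma} to the frame $V_0,\dots,V_p$. The non-adjacent pairs with one end in a class and the other outside that class and $B$ have weight $O(\eta)$. This bounds $M$ and $S$. It bounds $|X|$, since each $x\in X$ has non-neighbours of weight $1-o(1)$ in the classes. By \eqref{degU}, it also bounds $t$ and each $|\delta_i|$.

Each $x\in X$ is adjacent to all but weight $2\eps$ of $V_0$. So $K=(2+o(1))|X|$ and $\int_{V_0}\kappa=(1+o(1))|X|$. As $s=o(1)$ on $V_0$ and $s\le1+\eps$ on $X$, we get $\int_W\kappa(1-s)\ge K/3$.

Let $v\in A\cap V_i$, where $0\le i\le p$. By \eqref{cut},
\[
\int_{u\in\Gamma(v)}c(u,v)\le\int_{V_i}(1+f-|V_i|)+\int_{\nn(v)\setminus V_i}(1+f)=O(\eta+f(v)).
\]
Hence $\int_{u\in U\cap\Gamma(v)}\lambda(u,v)\ge pf(v)/2$. It follows that $F_A\le2\Lambda/p+\eps|X|=o(\Delta)$.

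By \eqref{sharp}, $\sum_j\sigma_j^2=O(f)$ on $W\cap A$, which gives the second estimate. Also by \eqref{sharp}, $q(u)\le f(u)+O(\eta/p)+|\nn(u)\cap X|$. As $m=o(1)$, this gives $\int_Umq\le o(\eta M)+F_A+o(|X|)=o(\Delta)$.
\end{proof}

Next we use the edges between $W$ and $U$. For $x\in W$ and a neighbour $v\in V_j$, let $g(x,v)$ be the weight of $(\nn(v)\cap\Gamma(x))\setminus V_j$. Then
\[
2+\lambda(x,v)=|\nn(x)\cup\nn(v)|=1+f(x)+a_j-s_j(x)+g(x,v).
\]
Let $\lambda_j(x)$ and $g_j(x)$ be the averages of $\lambda(x,v)$ and $g(x,v)$ over $v\in V_j\cap\Gamma(x)$. We obtain
\begin{equation}\label{local}
f(x)=s_j(x)+\delta_j+\lambda_j(x)-g_j(x).
\end{equation}
Sum this over $j$, and use \eqref{degW}, $\sum_j\delta_j=p-n+w+|B|$ and $(p-1)\psi=Y$. This gives
\begin{equation}\label{localsum}
(p-1)(f(x)-\psi)=\kappa(x)+|B|-r(x)+\sum_j\big(\lambda_j(x)-g_j(x)\big).
\end{equation}

\begin{claim}\label{claimW}
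We have $\int_W\sum_j\lambda_j=(1+o(1))\Lambda_W$ and $\int_W\sum_jg_j=O(M+K+J)$. Moreover,
\begin{equation}\label{ineqW}
(p-1)F_W\ge w\big(Y-\av m\big)+\int_W\kappa(1-s)+\Lambda_W-o(\Delta).
\end{equation}
\end{claim}
\begin{proof}
The first statement holds because $|V_j\cap\Gamma(x)|=1+o(1)$. Next,
\[
g(x,v)\le m(v)+|\nn(v)\cap\Gamma(x)\cap W|+r(v).
\]
The average of $m$ over $V_j\cap\Gamma(x)$ is at most $\bar m_j(1+2\sigma_j(x))$, and $\int_W\max_j\sigma_j=O(\eta/p)$ by \eqref{sharp}. Therefore
\[
\int_W\sum_jg_j\le w\av m+O(\eta M/p)+(1+o(1))\int_W\kappa s+O(J).
\]
This proves the second statement. Integrating \eqref{localsum} gives \eqref{ineqW}.
\end{proof}

\begin{claim}\label{sign}
We have $\xi\ge-|B|$.
\end{claim}
\begin{proof}
Consider the concave polynomial
\[
P(y)=(n-y)^2/p+2y(1+\psi)-y^2 ,
\]
and put $y=w+|B|$. The non-adjacent pairs in $U$ have weight at least $(n-y)^2/p+M$. Those meeting $W\cup B$ have weight at least $2\int_{W\cup B}(1+f)-y^2+K$. Hence
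\[
n+\Phi\ge P(y)+M+K+2\int_W(f-\psi)+2\int_B(f-\psi).
\]
By \eqref{localsum} and Claim~\ref{claimW}, the first integral is at least $-O((M+K+J)/p)$. The second is at least $F_B/2$. So $n+\Phi\ge P(y)$.

By \eqref{model} we have $P(w_*)=n+\Phi_*$, and this is less than $P(0)=n^2/p$ because $\rho_p(z)>1-1/p$. If $y<w_*$, concavity would give $P(y)>n+\Phi_*\ge n+\Phi$, a contradiction.
\end{proof}

We turn to the edges inside $U$.

\begin{claim}
We have
\begin{equation}\label{ineqU}
2(p-1)\av f\ge2\av m+\int_W\Big(\sigma^2-\sum_j\sigma_j^2\Big)+\Lambda_U-o(\Delta).
\end{equation}
\end{claim}
\begin{proof}
Let $u\in V_i$ and $v\in V_j$ with $i\ne j$. Then
\[
f(u)+f(v)\ge s_j(u)+s_i(v)+|\nn(u)\cap\nn(v)\cap W|+\lambda(u,v).
\]
If $u$ and $v$ are non-adjacent, \eqref{sharp} shows that this inequality also holds with $-q(u)-O(\eta/p)$ in place of $\lambda(u,v)$. Use the first form for edges and the second for non-edges. Average over $V_i\times V_j$ and sum over all ordered pairs $i\ne j$. The non-edges contribute an error of $O(\int_Umq+\eta M/p)=o(\Delta)$.
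\end{proof}

When $\eta\to0$, we need a sharper form of stability.

\begin{claim}\label{finestab}
We have $\xi=o(\eta)$ and $\delta_i=o(\eta)$ for $1\le i\le p$.
\end{claim}
\begin{proof}
Only Case II needs a proof. Here $w=1-t+|X|$ and $\xi=O(\eta)$. Thus $\Delta=\Delta_0+O(\eta^2)$, where $\Delta_0=\Lambda+K+pF_B$.

Since $0\le t-\delta_i=O(\eta)$ and $\int f_-=O(\eta/p^2)$, we have $F_U\ge(1-t)\av f-O(\eta^2/p^2)$. Integrating \eqref{degW} gives
\begin{equation}\label{St}
S=t+K-|X|+o(\eta)\ge t-o(\eta).
\end{equation}
So $\int_W\sigma^2\ge t^2-o(\eta^2)$. By Claim~\ref{errors}, $\int_W\sum_j\sigma_j^2=o(\eta^2+\Delta_0)$. Add \eqref{ineqW} to $(1-t)/2$ times \eqref{ineqU}. The terms in $\av m$ cancel up to $o(K)$, and we get
\[
(p-1)\Phi\ge(1-t)Y+t^2/2+\Delta_0/4-o(\eta^2).
\]
By \eqref{modelas}, $(p-1)\Phi_*=(1-\eta)Y+\eta^2/2+o(\eta^2)$ and $Y=(2+o(1))\eta$. Therefore
\[
(\eta-t)(3\eta-t)/2+\Delta_0/4\le o(\eta^2).
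\]
Claim~\ref{sign} gives $t\le\eta+O(\Delta_0)$, so the first summand is at least $-o(\Delta_0)$. It follows that $\Delta_0=o(\eta^2)$, and then that $t=\eta+o(\eta)$. In particular, $\xi=o(\eta)$.

Now $\sum_{i\ge1}\delta_i=Y-t+o(\eta)=\eta+o(\eta)$. By \eqref{degU} this sum is also $M+S+o(\eta)$, so \eqref{St} gives $M=o(\eta)$. Finally, $\bar q_i\le\bar f_i+O(\eta/p)+|X|=o(\eta)$ by \eqref{sharp}. Hence $\delta_i=o(\eta)$ by \eqref{degU}.
\end{proof}

The next claim bounds the deviations from the construction by $\Delta'$ alone, with no additive error. Put
\[
Z=\sum_j|a_j-a_*|+\int_W\sum_j|s_j-s_*|,\qquad Z_U=\int_U|f-\varphi| .
\]

\begin{claim}\label{deviation}
We have $Z=O(\Delta')$ and $Z_U=O(\Delta'/p)$. Moreover,
\begin{equation}\label{linear}
\av q-pq_*=\xi-M+o(\Delta'),\qquad M+K=(w+w_*)\xi+o(\Delta').
\end{equation}
\end{claim}
\begin{proof}
Write $\tilde f=f-\varphi$. By \eqref{degU} and \eqref{model}, on $V_i$ we have
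\begin{equation}\label{qdev}
q-q_*=\tilde f-(a_i-a_*)-m-r .
\end{equation}
For $u\in V_i$, integrate $f(u)+f(v)=\lambda(u,v)+c(u,v)$ over $v\in U\setminus V_i$. We estimate the terms on the right in the $L^1$-norm over $u\in U$.
\begin{itemize}
\item The term $\lambda$ contributes $O(\Lambda+M)$.
\item Common non-neighbours in $U$ contribute $O(M)$.
\item Those in $B$ contribute at most $\int_B(1+f)^2=O(pF_B)$.
\item Those in $W$ give $\int_{x\in W\cap\nn(u)}\sum_{j\ne i}s_j(x)$, which is within $O(Z)$ of $(p-1)s_*q(u)$.
\end{itemize}
Since $2\varphi a_*=s_*q_*$ and $ps_*=O(1)$, these estimates and \eqref{qdev} give
\[
\int_{u\in U}\Big|\,|U|\tilde f(u)+\int_U\tilde f\,\Big|=O(\Delta'+Z+Z_U).
\]
The left side is at least $2|U||\int_U\tilde f|$, and also at least $|U|(Z_U-|\int_U\tilde f|)$. Thus $Z_U=O((\Delta'+Z)/p)$.

By \eqref{localsum} and Claim~\ref{claimW}, $\int_W|f-\psi|=O(\Delta'/p)$. Subtracting $\psi=s_*+1-a_*$ from \eqref{local}, we obtain
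\begin{equation}\label{sdev}
\int_W\sum_j\big|(s_j-s_*)-(a_j-a_*)\big|=O(\Delta').
\end{equation}
On the other hand, \eqref{degU} and \eqref{model} give
\[
\int_Ws_j=a_j(1+\varphi-a_j)+\int_{V_j}(\tilde f-m-r),\qquad w_*s_*=a_*(1+\varphi-a_*).
\]
The derivative of $a(1+\varphi-a)$ is $-1+o(1)$ between $a_j$ and $a_*$. Subtracting these two equations and using \eqref{sdev} yields
\[
(1+w+o(1))\sum_j|a_j-a_*|=O(\Delta'+Z_U).
\]
Together with \eqref{sdev}, this gives $Z=O(\Delta'+Z_U)$. The first two assertions follow.

Average \eqref{qdev} over each class and sum. As $\sum_j(a_*-a_j)=\xi+|B|$, we get the first equation of \eqref{linear}. By \eqref{qdev} we also have $\sum_j|\bar q_j-q_*|=O(\Delta')$, so
\[
S-pa_*q_*=\av q-pq_*+o(\Delta')=\xi-M+o(\Delta').
\]
Integrating \eqref{degW} and comparing with \eqref{model} gives $S-pa_*q_*=(1-w-w_*)\xi+K+o(\Delta')$. These two formulas imply the second equation of \eqref{linear}.
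\end{proof}

We now compare $\Phi$ with $\Phi_*$, using $\eta\Delta'\le\Delta$ throughout. Since $F_U=\av f-\sum_i\delta_i\bar f_i$, Claims~\ref{finestab} and~\ref{deviation} give
\[
F_U-pa_*\varphi=\av f-p\varphi-\sum_i\delta_i(\bar f_i-\varphi)+\varphi\sum_i(a_i-a_*)=\av f-p\varphi+o(\Delta/p).
\]
On $W\setminus A$ we have $\sigma_j+\sigma_*=o(\eta)$. So Claims~\ref{errors} and~\ref{deviation} give
\[
\int_W\sum_j\sigma_j^2\le w_*p\sigma_*^2+o(\Delta).
\]
The inequality $\sigma^2\ge2p\sigma_*\sigma-(p\sigma_*)^2$, together with \eqref{modelas} and \eqref{linear}, gives
\[
\int_W\sigma^2\ge w_*(p\sigma_*)^2+2\eta(\xi-M)-\eta^2\xi-o(\Delta).
\]
Insert these bounds into \eqref{ineqU} and use $2\varphi=w_*\sigma_*^2$. We obtain
\[
(p-1)(F_U-pa_*\varphi)\ge\av m+\eta(\xi-M)-\tfrac12\eta^2\xi+\tfrac12\Lambda_U-o(\Delta).
\]
By \eqref{ineqW},
\[
(p-1)(F_W-w_*\psi)\ge Y\xi-w\av m+\int_W\kappa(1-s)+\Lambda_W-o(\Delta).
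\]
By Claim~\ref{finestab}, $(1-w)\av m=(1+o(1))\eta M$. So the terms in $M$ cancel when we add the last two inequalities. Using $Y=(1+o(1))\eta(1+w_*)$, we arrive at
\begin{equation}\label{final}
(p-1)(\Phi-\Phi_*)\ge(p-1)F_B+\tfrac12\Lambda+\tfrac32(1+w_*)\eta\xi+\int_W\kappa(1-s)-o(\Delta).
\end{equation}

Claim~\ref{sign} gives $\xi\ge|\xi|-o(\Delta)$, and \eqref{linear} gives $\eta(M+K)\le3\eta|\xi|+o(\Delta)$. In Case I, $\eta$ is bounded below and $\int_W\kappa(1-s)\ge-\eps K$. In Case II, $\int_W\kappa(1-s)\ge K/3$. In both cases the right side of \eqref{final} is $\Omega(\Delta)$, and hence positive. This contradicts $\Phi\le\Phi_*$ and proves Theorem~\ref{main}. \qed

\section{Consequences and discussion}\label{secdisc}

\begin{proof}[Proof of Corollary~\ref{shape}]
Choose $z$ with $\rho_p(z)=\rho$. Since $b_p(z)=1-2/n$ and $(1-\rho)n^2=n+\Phi_*$, Theorem~\ref{main} gives $\beta(\rho)-(2\rho-1)=2\Phi_*/n^2$. Also $1/(1-\rho)=n+o(1)$, so $\theta=w_*^2+o(1)$. Now apply \eqref{modelas}.
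\end{proof}

\begin{proof}[Proof of Corollary~\ref{jump}]
Put $\tau=n-p$, so that $b_p(z)=1-2/p+2\tau/(pn)$. With $P$ as in Claim~\ref{sign},
\[
\frac{n\tau}{p}-\Phi_*=P(0)-P(w_*)=w_*\Big(\Big(1-\frac1p\Big)w_*-2\psi+\frac{2\tau}{p}\Big),
\]
and $\rho_p(z)>1-1/p$ exactly when this quantity is positive. By Theorem~\ref{main}, we must show that positivity forces $\tau\ge(3-o(1))/p^2$. We may assume $\tau=o(1)$. Then $w_*=o(1)$, $\psi=(1+o(1))/p$ and $\Phi_*=(3/2+o(1))w_*/p$. Positivity gives $w_*\ge(2-o(1))/p$, and so $\tau\ge(1-o(1))\Phi_*\ge(3-o(1))/p^2$.

Conversely, choose $z$ so that $w_*=c/p$ for a fixed $c>2$. For large $p$ the displayed quantity is positive, and $\tau=(c^2-c/2+o(1))/p^2$. Let $c\to2$.
\end{proof}

The idea of balancing two types of vertices also applies to triangle-degrees. The main conjecture of~\cite{FMZ} predicts that, for $2/3\le\rho\le13/18$, every large graph of density $\rho$ has a vertex in at least $(2\rho-10/9-o(1))N^2/2$ triangles. This is false as well. Take four independent sets of sizes $42,42,35,35$. Join the last two by a $24$-regular bipartite graph, and join every other pair of sets completely. Every vertex lies in $3780$ triangles. For this graph and its blow-ups, $\rho=606/847$, and every triangle-degree equals
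\[
\frac{270}{847}\cdot\frac{N^2}{2}=\Big(2\rho-\frac{10}9-\frac8{7623}\Big)\frac{N^2}{2}.
\]

Question~\ref{question} remains open for most densities below $1-1/p_0$.

\begin{ques}
What is the smallest $p_0$ for which Theorem~\ref{main} holds?
\end{ques}

In $G_p(z)$ the vertices of the small class have slightly lower degree than the others, and this is what pays for the improvement over the products. Our results therefore do not decide the original conjecture of Erd\H{o}s, Faudree and Gy\H{o}ri.

\begin{ques}
Let $\rho\in(1/2,1)$ be rational. Does minimum degree at least $\rho N$ force a book of size at least $\hat b(\rho)N$?
\end{ques}

\end{document}
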